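# The optimal rate loss in lifting codes from the discrete superposition model to Gaussian relay networks

Claude

*Autonomous unpublished manuscript*

*Abstract*—Anand and Kumar showed that a code for the discrete superposition model of a Gaussian relay network can be pruned into a code for the Gaussian network, at a cost of $\kappa$ bits per node that does not depend on the channel gains. We determine the best possible $\kappa$. With $M-1$ relays it is $2\log M+o(1)$, and it is $2\log(M/e)+o(1)$ for acyclic networks. If pruning may be replaced by any procedure whatever, it is $2\log\frac{M}{e\ln M}+o(1)$. Thus the logarithm cannot be removed, and the value $\log(12M-2)+11$ originally stated is too small for large $M$.

The logarithm comes from rounding on each link separately. For a finite model that rounds once per receiver, every code lifts at a cost of 4 bits per node, and the best lifted code is within $9M$ bits of the Gaussian capacity. No digital interface has a gap of smaller order.

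## I. Introduction

A deterministic model is useful for designing wireless codes if its codes can be carried over to the noisy network. Anand and Kumar [1] established this for the discrete superposition model. Their main theorem states that, in a network with a source and $M$ other nodes, a code of rate $R$ can be pruned into a Gaussian code of rate $R-M\kappa$, where

$$\kappa=\log(12M-2)+11. \tag{1}$$

The capacity of a Gaussian relay network is known to within $O(M)$ bits [4], [8]. It is therefore natural to ask whether the loss of order $M\log M$ is needed, or whether a better analysis or a better procedure would make it linear.

We answer this by finding the worst-case loss up to $o(1)$ bits per node, both for pruning and for arbitrary procedures. The upper bounds use a pruning step that is shared by all the nodes. The lower bounds use codes that carry their data in the rounding errors of the model, which a Gaussian receiver cannot see. These codes also show that (1) needs a correction. We then show that a change in where the model rounds makes the loss linear.

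### A. Summary of previous work

The deterministic approach is due to Avestimehr, Diggavi and Tse [4]. The discrete superposition model originates in [5] and was applied to relay networks in [3]. The lifting theorem of [1] was extended to interference and multicast networks in [2], and to broadcast in [6]. The gaps in [2] and [6] are $O(M\log M)$. Another discrete interface, with a gap of $O(M^2)$ for layered networks, appears in [7]. We know of no earlier lower bound of order $M\log M$ on the loss.

Noisy network coding [8] and distributed decode-forward [9] come within $O(M)$ bits of the cut-set bound, and a linear gap to that bound is unavoidable [10], [11]. Both schemes use their own random codes and do not lift a given code.

## II. Model

### A. System model

The nodes are $0,1,\ldots,M$, with $M\ge2$. Node 0 is the source, node $M$ is the destination, and the relays are strictly causal. Node $j$ has a set $\mathcal N(j)$ of in-neighbors and observes

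$$y_j=\sum_{i\in\mathcal N(j)}h_{ij}x_i+z_j .$$

The gains are complex, the noises are independent $\mathcal{CN}(0,1)$, and each node has average power at most 1. We write $d_j=|\mathcal N(j)|$ and assume $d_j\ge1$ for $j\ge1$. The capacity is $C_G$. Logarithms are to base 2, and subscripts $R,I$ denote real and imaginary parts.

### B. Discrete superposition model

We use the model of [1]. Let $[w]$ denote $w$ with its real and imaginary parts truncated toward zero. Put $h'_{ij}=[h_{ij}]$, and let $n$ be the largest of the numbers $\lfloor\log|h_{ijR}|\rfloor$ and $\lfloor\log|h_{ijI}|\rfloor$. The real and imaginary parts of an input are multiples of $2^{-n}$ in $[0,1)$, and node $j$ observes

$$y'_j=\sum_{i\in\mathcal N(j)}[h'_{ij}x_i].$$

The capacity of this network is $C_D$.

An input can have power close to 2. In the Gaussian network a node therefore sends $x_i-x^\circ$, where $x^\circ=(1+\imath)/2$, and each receiver restores the known offset. We suppress this step from now on.

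## III. Lifting a coding scheme with the least possible loss

Fix a code of length $N$ and rate $R$ for the superposition network. Each codeword is either always or never decoded correctly. As in [1], we discard those of the second kind and assume that there are no errors.

*Pruning* is the following procedure. We interleave $\ell$ copies of the code, so that the $\ell$ copies of time $t$ form one block. The source uses only a subset $\mathcal C_G$ of the $2^{\ell NR}$ message tuples. Node $j$ estimates the block $\mathbf y'_j(t)$ from its noisy block $\mathbf y_j(t)$, and applies the maps of the original code to its estimates.

A rate is *attained* if, as $\ell\to\infty$, the ratio $\log|\mathcal C_G|/(\ell N)$ is eventually at least that rate and the probability of any wrong estimate tends to zero. The *loss* is $R$ minus the supremum of the attained rates.

In an acyclic network we may also let node $j$ see all $N$ of its blocks before it estimates or transmits. We call this *pruning with buffering*. These two notions cover the two procedures of [1, Sec. IV-A].

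*Theorem 3.1:* For every network and every code, the loss of pruning is at most

$$2\sum_{j=1}^M\log d_j+M\min\{6,\ 52\,\beta^{1/3}\},\qquad \beta=\frac1M\sum_{j=1}^Md_j^{-1/2}. \tag{2}$$

The $d_j$ in (2) may be replaced by any upper bounds on the in-degrees.

*Theorem 3.2:* Fix a graph in which the source has a link to every relay, every relay has a link to the destination, and the destination has no outgoing link. For each $\epsilon>0$ there are gains and a code of rate at least $2\sum_{j=1}^{M-1}\log d_j-\epsilon$ for which pruning attains no rate above $\epsilon$. If the graph is acyclic, the same holds with buffering.

The two theorems identify the optimal constant. For the upper bound take $d_j=M$, or $d_j=j$ in a topological order if the graph is acyclic. For the lower bound link the relays in all possible ways, which gives $2(M-1)\log(M-1)$ and $2\log (M-1)!$ respectively. The worst-case loss of pruning, divided by $M$, is therefore

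$$2\log M+O(M^{-1/6})\quad\text{in general},\qquad 2\log(M/e)+O(M^{-1/6})\quad\text{for acyclic networks}.$$

A procedure that may ignore the given code can achieve $C_G$ and no more. Its worst-case loss is thus the largest possible value of $C_D-C_G$. Let $\Gamma(M,\Delta)$ be the supremum of $C_D-C_G$ over networks with in-degrees at most $\Delta$.

*Theorem 3.3:* For $1\le m<\Delta\le M$,

$$\Gamma(M,\Delta)\ge2(M-m-1)\log m-1. \tag{3}$$

As $\Delta\to\infty$, uniformly in $M\ge\Delta$,

$$\Gamma(M,\Delta)=\max_{1\le m\le\Delta}2(M-m)\log m+o(M). \tag{4}$$

With no restriction on degrees, the maximum is reached near $m=M/\ln M$ and equals $2M\log\frac{M}{e\ln M}+o(M)$. If $\Delta\to\infty$ and $\Delta\log\Delta=o(M)$, it equals $2M\log\Delta+o(M)$. In that range pruning is optimal among all procedures, to within $o(1)$ bits per node.

For $M\ge2^{26}$ and $m=\lceil M/16\rceil$, the bound (3) exceeds $M(\log(12M-2)+11)$. Hence no procedure achieves (1) for all $M$. The count $12M-2$ in [1, eq. (11)] adds the numbers of values of the real and imaginary parts of an error term, where it should multiply them. Correcting this gives $\kappa=2\log(6M-1)+11$, so the qualitative conclusions of [1] are unaffected. For $M\le383$, the cost per node in (2) is also smaller than (1).

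A linear loss thus requires a different model. Put $q=\lceil\log M\rceil+3$ and $h''_{ij}=2^{-q}[2^qh_{ij}]$. Let the real and imaginary parts of the inputs be multiples of $2^{-n''}$ in $[0,1)$, where $n''=q+\lceil\log(1+\max|h_{ij}|)\rceil$. In the *single-rounding model*, node $j$ observes

$$y''_j=\Big\lfloor\sum_{i\in\mathcal N(j)}h''_{ij}x_i\Big\rfloor,$$

with the floor taken in each coordinate. This is a finite-alphabet version of the truncated model of [4].

Call a sequence of Gaussian codes *digital* if, with probability tending to one, each relay transmits a fixed function of the message. Codes lifted from a deterministic model by emulating its signals are digital.

*Theorem 3.4:* Every code for the single-rounding model can be pruned with loss at most $4M$, and the capacity of the model is at least $C_G-5M$. On the other hand, for every $\epsilon>0$ there is a network in which all digital codes fall short of $C_G$ by at least $\lfloor(M-1)/3\rfloor-\epsilon$.

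Digital codes within $O(M)$ of capacity already follow from [9]. The first part of Theorem 3.4 adds a guarantee for every code of one fixed deterministic network.

## IV. Proof of Theorem 3.1

As in [1], it helps to imagine a genie who tells node $j$ enough to recover $y'_j$ from $y_j$. Each link contributes a bounded error, so the total error lies in a region of area $O(d_j^2)$. This suggests a cost of $2\log d_j+O(1)$.

To remove the $O(1)$, we split the error on a link in two. One part stays in a unit square. The other is nearly determined by a coarse description of the transmitted symbol. Coarse descriptions from a small random sample of transmitters then predict the second parts at all receivers at once. We pay for these descriptions only once, because pruning turns them into constants known to every node. The sampling is an instance of Maurey's empirical method [13].

### A. The proof

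*1) Replacing the genie by pruning:* Let the message $W$ be uniform, and let $X_i(t)$ and $Y'_j(t)$ be the signals of the deterministic network. Let $Y_j(t)$ be the Gaussian output when all nodes send the $X_i(t)$.

*Lemma 4.1:* Let $S$ be a finite random variable independent of the message and the noise, and let $U(t)$ be a function of $(W,S)$. Suppose that, for every $t$,

$$H(U(t)|S)+\sum_{j=1}^MH(Y'_j(t)|Y_j(t),U(t),S)\le\Lambda .$$

Then the loss of pruning is at most $\Lambda$.

*Proof:* Fix $\epsilon>0$ and take $\ell$ independent copies of all variables, written in boldface. Apply the Slepian–Wolf theorem [12], after quantizing $Y_j(t)$ finely. It provides a bin index for each $\mathbf Y'_j(t)$, of rate at most $H(Y'_j(t)|Y_j(t),U(t),S)+\epsilon$. It also provides a decoder that recovers $\mathbf Y'_j(t)$ from this index and $(\mathbf Y_j(t),\mathbf U(t),\mathbf S)$. The probability $P_\ell$ that any of these $MN$ decoders fails tends to zero.

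Let $\Theta$ consist of all the bin indices and all the $\mathbf U(t)$. It is a function of $(\mathbf W,\mathbf S)$. Given $(\mathbf S,\Theta)$, the message tuple is uniform on a set $\mathcal C(\mathbf S,\Theta)$, and the noise keeps its law. The nonnegative variable

$$D=\ell NR-\log|\mathcal C(\mathbf S,\Theta)|$$

has mean $H(\Theta|\mathbf S)\le\ell N(\Lambda+M\epsilon)$. By Markov's inequality, $D\le(1+\epsilon)\ell N(\Lambda+M\epsilon)$ with probability at least $\epsilon/(1+\epsilon)$. Some value of $(\mathbf S,\Theta)$ therefore satisfies this bound and has conditional failure probability at most $P_\ell(1+\epsilon)/\epsilon$.

Fix that value and take $\mathcal C_G=\mathcal C(\mathbf S,\Theta)$. Each decoder now needs only $\mathbf Y_j(t)$. By induction on $t$, the actual signals agree with those above until a decoder first fails. Let $\ell\to\infty$ and then $\epsilon\to0$. ∎

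The proof applies to any deterministic model with finite alphabets.

*2) The cost of the genie:* The next lemma concerns one channel use.

*Lemma 4.2:* Let $m$ transmitters have inputs with any joint law on the superposition alphabet. Let receiver $j\in\{1,\ldots,k\}$ hear at most $d_j$ of them, where $d_j\ge1$, and put $\beta=\frac1k\sum_jd_j^{-1/2}$.

(a) $H(Y'_j|Y_j)\le2\log d_j+6$.

(b) There are a finite $S$, independent of the inputs and noises, and a function $U$ of $S$ and the inputs, such that

$$H(U|S)+\sum_jH(Y'_j|Y_j,U,S)\le2\sum_j\log d_j+(6m+40k)\beta^{1/3}.$$

The law of $S$ does not depend on the law of the inputs.

Theorem 3.1 follows from the two lemmas with $m=M+1$ and $k=M$. The remaining steps prove Lemma 4.2.

*3) Proof of part (a):* Let $A$ take values in $\mathbb Z+\imath\mathbb Z$, and let $\hat A$ be a function of $Y$. Add to $A$ an independent variable uniform on the centered unit square, and use the Gaussian bound on differential entropy. This gives the standard estimate

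$$H(A|Y)\le\log\big(\pi e\,(\mathbb E|A-\hat A|^2+1/6)\big). \tag{5}$$

On one link,

$$hx-[h'x]-(h-h')x^\circ=(h-h')(x-x^\circ)+(h'x-[h'x]),$$

which has modulus at most $1+\sqrt2$. So $Y_j$ minus a constant estimates $Y'_j$ with mean square error at most $(1+\sqrt2)^2d_j^2+1$. By (5),

$$H(Y'_j|Y_j)\le\log(7\pi e\,d_j^2)\le2\log d_j+6 .$$

*4) Splitting the error:* Put $\nu(w)=1\{w_R<0\}+\imath\,1\{w_I<0\}$. Then $h_{ij}x-[h'_{ij}x]=f_{ij}(x)+g_{ij}(x)$, where

$$f_{ij}(x)=h'_{ij}x-[h'_{ij}x]+\nu(h'_{ij}x),\qquad g_{ij}(x)=(h_{ij}-h'_{ij})x-\nu(h'_{ij}x).$$

Here $f_{ij}(x)$ lies in the square $[0,1]^2$, and $|g_{ij}(x)|<4$.

Fix an integer $K\ge2$ and a transmitter $i$ with at least one outgoing link. Let $\omega_i$ be the sum of $1/d_j$ over its receivers $j$. List the nonzero inputs by increasing argument. The arguments lie in $[0,\pi/2]$, so each of the two indicators in $\nu(h'_{ij}x)$ changes at most once along the list. Give each such change the weight $1/d_j$, and let $v(x)\le2\omega_i$ be the total weight of the changes up to $x$.

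Put two nonzero inputs in the same cell if they have the same value of $\lfloor Kv(x)/\omega_i\rfloor$ and lie in the same square of the grid of side $1/K$. The input 0 forms its own cell. There are at most $K^2(2K+1)+1\le K^5$ cells.

Let $\hat x$ be a fixed representative of the cell of $x$. Then $|(h_{ij}-h'_{ij})(x-\hat x)|\le2/K$ and $|v(x)-v(\hat x)|\le\omega_i/K$. Hence

$$\sum_{j:\,i\in\mathcal N(j)}\frac{|g_{ij}(x)-g_{ij}(\hat x)|}{d_j}\le\frac{3\omega_i}K. \tag{6}$$

Note also that $\sum_i\omega_i\le k$.

*5) Sampling the transmitters:* Let $S$ contain each transmitter independently with probability $1/K$, and put $U=(\hat X_i)_{i\in S}$. Then

$$H(U|S)\le\frac{5m\log K}K\le\frac{6m}{\sqrt K}. \tag{7}$$

From $(S,U)$, receiver $j$ can compute

$$G_j=K\sum_{i\in S\cap\mathcal N(j)}g_{ij}(\hat X_i).$$

Given the inputs, $G_j$ has mean $\sum_ig_{ij}(\hat X_i)$ and variance at most $16Kd_j$. Define $E_j=Z_j+\sum_ig_{ij}(X_i)-G_j$. By (6) and $\mathbb E|Z_j|\le1$,

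$$\frac1k\sum_j\frac{\mathbb E|E_j|}{d_j}\le\mu:=\frac3K+5\beta\sqrt K. \tag{8}$$

Moreover $Y'_j=Y_j-G_j-\sum_if_{ij}(X_i)-E_j$. Thus $Y'_j$ is within distance $|E_j|$ of a square of side $d_j$ that is determined by $(Y_j,U,S)$.

*6) Bounding the entropy:* Let $A$ be integer valued, and let $\mathcal I$ be an interval of length $d$ determined by a variable $V$. For $\lambda>0$, the weights $e^{-\mathrm{dist}(a,\mathcal I)/\lambda}$, $a\in\mathbb Z$, sum to at most $d+2\lambda+1$. Nonnegativity of relative entropy gives

$$H(A|V)\le\log(d+2\lambda+1)+\frac{\log e}\lambda\,\mathbb E\,\mathrm{dist}(A,\mathcal I).$$

Apply this to the real and imaginary parts of $Y'_j$, with $\lambda=d_j\sqrt\mu$. Using (8) and $\frac1k\sum_j1/d_j\le\beta\le\sqrt\mu$, we obtain

$$\sum_jH(Y'_j|Y_j,U,S)\le2\sum_j\log d_j+8k\sqrt\mu\,\log e .$$

Choose $K=\lceil\beta^{-2/3}\rceil+1$, so that $\beta^{-2/3}\le K\le3\beta^{-2/3}$. Then $\mu\le(3+5\sqrt3)\beta^{2/3}$, and the last term is at most $40k\beta^{1/3}$. Adding (7) proves part (b). ∎

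## V. Proof of Theorem 3.2

We arrange for each relay-to-relay link to deliver a value just above or just below an integer. The superposition receiver counts the values that fall below. The Gaussian receiver sees almost no difference.

*1) The gains:* Let $B\ge8M$ be a power of two, and put $T=B^{M+2}$. If the graph is acyclic, number the relays in topological order and put $r_j=j$. Otherwise put $r_j=0$. For relays $i,j$, give the existing links the gains

$$h_{0j}=B^{2(M-r_j)-1},\qquad h_{ij}=B^{M-j},\qquad h_{iM}=T^i .$$

Any other link has gain $1/2$ and vanishes in the superposition network. The gains are real, so we describe the real parts and let the imaginary parts carry an independent copy.

*2) The code:* The message consists of symbols $a_j(t)\in\{0,\ldots,d_j-1\}$ for $1\le j<M$ and $2\le t\le N-1$. For other $t$ put $a_j(t)=0$. Counting both copies, the rate is $(1-2/N)\,2\sum_{j<M}\log d_j$.

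Relay $j$ has $d_j-1$ in-neighbors that are relays. Put $s_{ij}(t)=-1$ for the first $a_j(t)$ of them and $s_{ij}(t)=1$ for the rest. Put $s_{ij}(t)=0$ if there is no link. The source and relay $i$ send

$$x_0(t)=\sum_{p=1}^{M-1}a_p(t+1)B^{-2(M-p)},$$

$$x_i(t)=\frac12+\sum_{p=1}^{M-1}s_{ip}(t)B^{p-M-1}+a_i(t-1)B^{-M-2}.$$

These are admissible inputs, since $2^n\ge T^{M-1}$.

On a link from relay $i$ to relay $j$,

$$h_{ij}x_i(t)=Q_{ij}(t)+\frac{s_{ij}(t)}B+\eta,\qquad Q_{ij}(t)=\frac{B^{M-j}}2+\sum_{p>j}s_{ip}(t)B^{p-j-1},$$

with $|\eta|\le\frac1{B(B-1)}+\frac M{B^3}<\frac1B$. As $Q_{ij}(t)$ is an integer, the link delivers $Q_{ij}(t)-1\{s_{ij}(t)=-1\}$ in the superposition network.

In $h_{0j}x_0(t)$, the terms with $p>r_j$ are multiples of $B$, and the others total at most $2M/B$. Define

$$A_j(t)=\sum_{p>r_j}a_p(t+1)B^{2(p-r_j)-1}+\sum_{i\in\mathcal N(j)\setminus\{0\}}Q_{ij}(t).$$

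The two models then give

$$y'_j(t)=A_j(t)-a_j(t),\qquad y_j(t)=A_j(t)+\xi_j(t)+z_j(t),\qquad|\xi_j(t)|\le\frac{4M}B. \tag{9}$$

We check that the relays can run this code. Suppose that relay $j$ knows $a_p(t)$ for all $p>r_j$, as it does at $t=1$. It can then subtract the $Q_{ij}(t)$ from $y'_j(t)$. Reducing modulo $B$ gives $a_j(t)$, and the remaining digits give $a_p(t+1)$ for $p>r_j$. These determine $x_j(t+1)$.

The destination receives the integers $Tx_i(t)$ as separate digits in base $T$, and $Tx_i(t)\equiv a_i(t-1)\pmod B$. So the code has no errors. Since relay $j$ repeats $a_j(t)$, it cannot follow the code without decoding that symbol.

*3) The converse:* Consider a successful pruning, with the message uniform on $\mathcal C_G$. With probability tending to one all nodes send the prescribed symbols. We may therefore apply the decoders to the observations in (9).

Order the blocks $\mathbf a_j(t)$ by decreasing $t$, and for equal $t$ by decreasing $j$. Let $\mathbf P$ denote the blocks that precede $\mathbf a_j(t)$. They determine $\mathbf A_j(t)$. By (9), $\mathbf a_j(t)$ can be recovered from $\mathbf P$ and $\mathbf y_j(t)$ with vanishing error probability. Fano's inequality and the capacity of the Gaussian channel give

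$$H(\mathbf a_j(t)|\mathbf P)\le I(\mathbf a_j(t);\boldsymbol\xi_j(t)+\mathbf z_j(t)|\mathbf P)+o(\ell)\le\ell\gamma+o(\ell),$$

where $\gamma=\log(1+32M^2/B^2)$. Summing, $\log|\mathcal C_G|\le\ell NM\gamma+o(\ell)$.

In the acyclic case, the sequences $\mathbf a_p(\cdot)$ with $p>j$ determine $\mathbf A_j(t)$ for every $t$. The same argument, applied to whole sequences in order of decreasing $j$, gives the same bound with buffering. Taking $N$ and $B$ large completes the proof. ∎

## VI. Proof of Theorem 3.3

*1) The lower bound:* Put $k=M-m$. The network has a source, nodes $u_1,\ldots,u_m$, and nodes $v_1,\ldots,v_k$, with $v_k$ the destination. Let $B\ge2$ and $T\ge(mB)^k$ be powers of two. The gains are:

- $T$ from the source to each $u_i$;
- $B^j$ from each $u_i$ to $v_j$;
- $T^{j+1}$ from $v_j$ to $v_{j+1}$.

Every in-degree is at most $m+1$. Again we describe only the real parts.

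In each use, the source picks a vector $(a_1,\ldots,a_k)\in\{0,\ldots,m(B-1)\}^k$. There are at most $T$ such vectors, so it can tell its choice to all the $u_i$. By a fixed rule they write $a_p=\sum_ib_{ip}$ with integers $0\le b_{ip}<B$, and $u_i$ sends $\sum_pb_{ip}B^{-p}$. In the superposition network, their total contribution at $v_j$ is

$$\sigma_j=\sum_{p\le j}a_pB^{j-p}<T .$$

Node $v_j$ forwards what it receives, divided by $T^j$. By induction, it receives an integer below $T^j$ whose base-$T$ digits are $\sigma_1,\ldots,\sigma_j$, with fixed delays. All these inputs are admissible, since $2^n\ge T^k$. The destination computes $a_j=\sigma_j-B\sigma_{j-1}$, with $\sigma_0=0$. Hence

$$C_D\ge2k\log\big(m(B-1)\big).$$

In the Gaussian network, the signal crossing from the $u_i$ to the $v_j$ depends only on $\sum_ix_{u_i}$, which has power at most $m^2$. The cut-set bound [12] gives

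$$C_G\le\log\Big(1+m^2\sum_{j=1}^kB^{2j}\Big)\le2k\log B+2\log m+1 .$$

Subtracting and letting $B\to\infty$ proves (3).

*2) Two estimates for a cut:* These are standard; see [8], and [14, Sec. 2] for this form. Let $\Omega$ contain the source but not the destination. Put $m=|\Omega|$ and $k=M+1-m$. Let $\mathsf H$ be the matrix of gains from $\Omega$ to $\Omega^c$, and put $J(\Omega)=\log\det(I+\mathsf H\mathsf H^*)$.

If the inputs have a covariance $\Sigma$ with diagonal entries at most 1, then

$$I(X_\Omega;\mathsf HX_\Omega+Z)\le\log\det(I+\mathsf H\Sigma\mathsf H^*)\le J(\Omega)+\log\det(I+\Sigma)\le J(\Omega)+m. \tag{10}$$

The middle step replaces $\Sigma$ by $I+\Sigma$ and uses $(I+\Sigma)^{-1}\preceq I$.

The noisy network coding theorem [8, Theorem 1 and its Gaussian extension] states that, for independent inputs and quantizations $\hat Y_j$ of the outputs, the capacity is at least

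$$\min_\Omega\big\{I(X_\Omega;\hat Y_{\Omega^c},Y_M|X_{\Omega^c})-I(Y_\Omega;\hat Y_\Omega|X,\hat Y_{\Omega^c},Y_M)\big\}. \tag{11}$$

Take $\mathcal{CN}(0,1)$ inputs, and form $\hat Y_j$ by adding independent $\mathcal{CN}(0,1)$ noise to $Y_j$. The first term is at least $\log\det(I+\frac12\mathsf H\mathsf H^*)\ge J(\Omega)-m$, and the second is at most $m$. Therefore

$$C_G\ge\min_\Omega\{J(\Omega)-2|\Omega|\}. \tag{12}$$

*3) The upper bound:* Fix a cut that minimizes (12), and put $d=\min\{m,\Delta\}$. Let $\tilde Y'$ and $\tilde Y$ be the superposition and Gaussian outputs in $\Omega^c$ when only the links leaving $\Omega$ are kept. The cut-set bound gives $C_D\le\max H(\tilde Y')$, where the maximum is over laws of $X_\Omega$. By (10) and Lemma 4.2(b), with every $d_j=d$,

$$\begin{aligned}H(\tilde Y')&\le I(X_\Omega;\tilde Y)+H(U|S)+\sum_jH(\tilde Y'_j|\tilde Y_j,U,S)\\&\le J(\Omega)+m+2k\log d+40(M+1)d^{-1/6}.\end{aligned}$$

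Together with (12), this yields

$$C_D-C_G\le F(m):=2(M+1-m)\log d+3m+40(M+1)d^{-1/6}.$$

For $m\ge\Delta\ge3$ the function $F$ is decreasing, so we may assume $d=m\le\Delta$. Let $\Phi$ be the maximum in (4). There are three cases.

- If $m\le\Delta^{1/4}$, then $F(m)\le\frac12M\log\Delta+O(M)$. The choice $\lceil\sqrt\Delta\rceil$ in (4) shows that $\Phi\ge(1-o(1))M\log\Delta$.
- If $m\ge M/\sqrt{\log M}$, then $F(m)\le2M\log M-2M\sqrt{\log M}+O(M)$. The choice $\lceil M/\log M\rceil$ is now allowed, and shows that $\Phi\ge2M\log M-O(M\log\log M)$.
- Otherwise $m=o(M)$ and $m\to\infty$, so $F(m)\le\Phi+o(M)$.

In the first two cases $F(m)\le\Phi$ for large $\Delta$. Thus $\Gamma\le\Phi+o(M)$.

The reverse inequality follows from (3). If the maximum in (4) is at $m=\Delta$, use $\Delta-1$ instead, which costs at most $2M\log\frac\Delta{\Delta-1}=o(M)$. ∎

## VII. Proof of Theorem 3.4

*1) The loss:* We have

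$$\Big|\sum_i(h_{ij}-h''_{ij})(x_i-x^\circ)\Big|\le M2^{-q}\le\frac18,$$

and the error of the floor is within $1/\sqrt2$ of $x^\circ$. So $\sum_ih_{ij}x_i-y''_j$ is within $0.833$ of a constant. By (5),

$$H(Y''_j|Y_j)\le\log\big(\pi e\,(0.833^2+7/6)\big)<4 .$$

Lemma 4.1, with $S$ and $U$ constant, gives a loss of at most $4M$.

*2) The capacity:* For independent inputs, a deterministic network achieves $\min_\Omega H(Y''_{\Omega^c}|X_{\Omega^c})$. This is shown in [4], and is (11) with $\hat Y=Y''$.

Let the $\tilde X_i$ be independent and uniform on $[0,1)^2$, and obtain $X_i$ by rounding $\tilde X_i$ down to the input grid. Fix a cut and put $\tilde Y=\mathsf H\tilde X_\Omega+Z$. The differential entropy of $\tilde X_\Omega$ is zero, and its best linear estimate from $\tilde Y$ has error covariance $(6I+\mathsf H^*\mathsf H)^{-1}$. Hence

$$I(\tilde X_\Omega;\tilde Y)\ge J(\Omega)-m\log(\pi e)\ge J(\Omega)-3.1m .$$

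Rounding the inputs changes each noiseless output by at most $\sqrt2/8$. Each coordinate of $\mathsf H\tilde X_\Omega$ is therefore within $1.01$ of a function of $(Y''_{\Omega^c},X_{\Omega^c})$. It follows that

$$I(\tilde X_\Omega;\tilde Y)\le H(Y''_{\Omega^c}|X_{\Omega^c})+k\log(1+1.01^2).$$

The cut-set bound and (10) give $C_G\le J(\Omega)+m$. Combining the three inequalities,

$$H(Y''_{\Omega^c}|X_{\Omega^c})\ge C_G-4.1m-1.1k\ge C_G-5M .$$

*3) The lower bound for digital codes:* We place a small network in parallel many times, as in [10]. Take $b=\lfloor(M-1)/3\rfloor$ branches. In each, the source feeds a node $u$, which has links of gain $g$ to two nodes $v$ and $v'$. These two feed the destination. Leftover nodes have no outgoing links.

Let the gains of the links from the source and into the destination grow. The source can then deliver its message to every $u$, and the nodes $v,v'$ can deliver arbitrarily fine quantizations of their observations by time division. So $C_G$ approaches $b\log(1+2g^2)$.

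In any code, the pairs $(W,Y_v)$ and $(W,Y_{v'})$ have the same law. In a digital code, the map used by $v'$ returns a fixed function of $W$ with probability tending to one. It therefore returns the same sequence, with probability tending to one, when applied to $Y_v$.

An observer of the $b$ sequences $Y_v$ can thus reproduce all the signals sent to the destination and decode the message. The rate is at most $b\log(1+g^2)$. The difference between the two rates tends to $b$ as $g\to\infty$. ∎

## VIII. MIMO networks

Lemmas 4.1 and 4.2 do not require different antennas to belong to different nodes. Suppose that there are $m$ transmit antennas, each of unit power, and $k$ receive antennas. Let receive antenna $j$ hear at most $d_j$ transmit antennas. With $\beta$ as in Lemma 4.2, the loss of pruning is at most

$$2\sum_{j=1}^k\log d_j+\min\{6k,\ (6m+40k)\beta^{1/3}\}.$$

With $L$ antennas of each kind at every node, this is at most $2L\log(LM)+6L$ bits per node. Running $L$ non-interfering copies of the construction in Section V gives a loss arbitrarily close to $2L(M-1)\log(M-1)$, by the same converse. For fixed $L$, the leading term $2L\log M$ per node is therefore optimal.

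## IX. Concluding remarks

The worst-case cost of lifting from the discrete superposition model is now known to within $o(1)$ bits per node, for pruning and for arbitrary procedures. It grows logarithmically with the in-degree, and rounding once per receiver makes it constant.

We have not determined the optimal error term in (2). One intermediate case also remains. In networks with cycles, a decoder could use its earlier blocks as well as the current one. For such decoders our results place the worst-case cost per node between $2\log(M/e)$ and $2\log M$, up to $o(1)$.
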